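\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prob*}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mB}{\mathcal B}
\newcommand{\mX}{\mathcal X}
\newcommand{\mY}{\mathcal Y}
\newcommand{\mK}{\mathcal K}
\newcommand{\mZ}{\mathcal Z}
\DeclareMathOperator{\Poly}{Poly}

\title[Recurrence along infinite configurations]{Multiple recurrence along infinite configurations and abelian groups of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let a countable abelian group $\Gamma$ act on a probability space, and let $A_0,A_1,\dots$ be sets whose intersection has positive measure and whose complements have summable measures. We prove that if $\Gamma$ has finite rank, then for any polynomials $p_0,p_1,\dots:\Z\to\Gamma$ vanishing at zero, the infinite intersection $\bigcap_jT^{-p_j(n)}A_j$ has positive measure for a set of $n$ of positive lower density (Theorem \ref{main}). This extends the theorems of Furstenberg and Katznelson and of Bergelson and Leibman from finite to infinite configurations. Both hypotheses are sharp. In particular, the statement is false for every group of infinite rank, already for linear polynomials (Theorem \ref{counter}). As applications we obtain a multidimensional Szemer\'edi theorem whose constant does not depend on the number of points in the configuration (Corollary \ref{finitary}) and a recurrence theorem in a weighted supremum norm (Corollary \ref{lipschitz}).
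\end{abstract}
\maketitle

\section{Introduction}
Furstenberg \cite{F77} deduced Szemer\'edi's theorem \cite{Sz} from a multiple recurrence theorem for measure preserving systems. Furstenberg and Katznelson \cite{FK} extended that theorem to commuting transformations, and Bergelson and Leibman \cite{BL} to polynomial iterates. Each of these results concerns finitely many transformations or polynomials, and the lower bound it gives tends to zero as their number grows. In this paper we determine when multiple recurrence holds for infinitely many of them at once.\\

\textbf{Conventions:} Throughout, $(\Gamma,+)$ is a countable abelian group, and its \emph{rank} is $\dim_\Q(\Gamma\otimes\Q)$. A $\Gamma$-system is a standard probability space $(X,\mB,\mu)$ with a measure preserving action $(T^\gamma)_{\gamma\in\Gamma}$, which need not be ergodic. We write $T^\gamma f=f\circ T^\gamma$. A \emph{factor} is a $\Gamma$-invariant sub-$\sigma$-algebra of $\mB$, taken modulo null sets. We denote by $\Poly(\Gamma)$ the group of maps $p:\Z\to\Gamma$ of the form $p(n)=\sum_{i=1}^D\binom ni\gamma_i$, where $D$ is arbitrary and $\gamma_i\in\Gamma$. Note that $p(0)=0$.\\

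One cannot expect an infinite progression to return to one fixed set. The sets have to grow along the configuration, and Bernoulli shifts show how fast.
\begin{example}\label{bernoulli}
Let $T$ be the shift on $[0,1]^\Z$ with the product of Lebesgue measures, and let $A_j=\{x:x_0\geq\varepsilon_j\}$, where $0\leq\varepsilon_j\leq1/2$. Then $\mu(\bigcap_jA_j)\geq1/2$, while for every $n\geq1$
$$\mu\Big(\bigcap_{j\geq0}T^{-jn}A_j\Big)=\prod_{j\geq0}(1-\varepsilon_j).$$
This product is positive if and only if $\sum_j\varepsilon_j<\infty$.
\end{example}
We therefore consider sequences of measurable sets which satisfy
\begin{equation}\label{hyp}
\mu\Big(\bigcap_{j\geq0}A_j\Big)>0\qquad\text{and}\qquad\sum_{j\geq0}\mu(X\setminus A_j)<\infty.
\end{equation}
\begin{prob*}
Assume \eqref{hyp} and let $p_0,p_1,\dots\in\Poly(\Gamma)$. Is there $n\geq1$ such that $\mu\big(\bigcap_jT^{-p_j(n)}A_j\big)>0$?
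\end{prob*}
We have not found this problem stated in the literature, so we do not claim to settle a previously published conjecture. When $A_j=X$ for all but finitely many $j$, a positive answer is the theorem of Bergelson and Leibman. The general case does not follow by truncation. The first $J$ sets return with some measure $c_J>0$, the others remove a set of measure at most $\sum_{j>J}\mu(X\setminus A_j)$, and nothing prevents the second quantity from exceeding the first for every $J$. We will see that the answer depends on the rank of $\Gamma$, whereas the finite theorems hold for all $\Gamma$.

Infinite configurations have been studied from other points of view. Kra, Moreira, Richter and Robertson \cite{KMRR} found infinite sumsets in every set of positive density, and Kolountzakis and Papageorgiou \cite{KP} constructed large sets of reals containing no affine copy of a given infinite sequence. The rank of the acting group also plays a role in recent work on single recurrence. Zelada \cite{Ze} showed that Khintchine's lower bound can fail along polynomial maps into $\mathbb F_2^\omega$. De and Saikh \cite{DS} proved this bound along VIP-systems whose derived group is minimax, and showed that it can fail when the derived group is free abelian of infinite rank. Those counterexamples concern the size of one intersection. In ours the intersection is null for every $n\geq 1$.

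The results which we use without proof are stated in Appendix \ref{background}.

\section{Main results}
We first recall the finite case \cite{FK}, \cite{BL}. It holds for every $\Gamma$, because finitely many polynomials take their values in a finitely generated subgroup.
\begin{thm}[Polynomial multiple recurrence]\label{finite}
Let $X$ be a $\Gamma$-system, let $p_0,\dots,p_k\in\Poly(\Gamma)$ and let $\mu(A)>0$. Then
$$\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\mu\Big(\bigcap_{j=0}^kT^{-p_j(n)}A\Big)>0.$$
\end{thm}

\subsection{Infinite configurations}
Our main result answers the problem above for every $\Gamma$.
\begin{thm}[Infinite multiple recurrence]\label{main}
The following are equivalent for a countable abelian group $\Gamma$.
\begin{enumerate}
\item $\Gamma$ has finite rank.
\item For every $\Gamma$-system, all $p_0,p_1,\dots\in\Poly(\Gamma)$ and all sets satisfying \eqref{hyp},
$$\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\mu\Big(\bigcap_{j\geq0}T^{-p_j(n)}A_j\Big)>0.$$
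\item For every $\Gamma$-system, all $\gamma_0,\gamma_1,\dots\in\Gamma$ and all sets satisfying \eqref{hyp}, there is $n\geq1$ with $\mu\big(\bigcap_{j\geq0}T^{-n\gamma_j}A_j\big)>0$.
\end{enumerate}
\end{thm}
The degrees of the polynomials need not be bounded. The theorem applies, for instance, to $\Z^d$, to $\Q^d$ and to their products with torsion groups. Clearly (2) implies (3). The implication from (3) to (1) is contained in the next theorem.
\begin{thm}[Failure in infinite rank]\label{counter}
Let $\Gamma$ have infinite rank and let $\varepsilon>0$. There are a $\Gamma$-system, elements $\gamma_1,\gamma_2,\dots\in\Gamma$, a set $A_0$ of positive measure and sets $A_j\supseteq A_0$ such that $\sum_{j\geq1}\mu(X\setminus A_j)<\varepsilon$ and
$$\mu\Big(A_0\cap\bigcap_{j\geq1}T^{-n\gamma_j}A_j\Big)=0\qquad\text{for every }n\geq1.$$
\end{thm}
Here the sum in \eqref{hyp} is less than $1+\varepsilon$. When it is less than $1$, recurrence follows from the union bound. So in infinite rank the threshold given by the union bound cannot be improved.

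An ergodicity assumption restores recurrence in any rank.
\begin{thm}[Ergodic differences]\label{ergodic}
Let $T_0,T_1,\dots$ be commuting invertible measure preserving transformations such that $T_iT_j^{-1}$ is ergodic for all $i\neq j$. If \eqref{hyp} holds, then
$$\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\mu\Big(\bigcap_{j\geq0}T_j^{-n}A_j\Big)>0.$$
\end{thm}

\subsection{Admissible sums}
We prove the implication from (1) to (2) in a stronger form, which is better suited to induction.
\begin{defn}[Admissible sums and recurrent factors]\label{recurrent}
Let $\mY$ be a factor of a $\Gamma$-system.
\begin{itemize}
\item An \emph{admissible sum} over $\mY$ is a sequence of functions
$$S_n=\sum_{j\geq1}T^{p_j(n)}b_j,\qquad n\geq0,$$
where $p_j\in\Poly(\Gamma)$, the functions $b_j\geq0$ are $\mY$-measurable, and $\sum_j\int b_j\,d\mu<\infty$. In particular $S_0=\sum_jb_j$.
\item A sequence of sets $(E_n)$ is \emph{large} if $\liminf_N\frac1N\sum_{n=1}^N\mu(E_n)>0$.
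\item The factor $\mY$ is \emph{recurrent} if for every admissible sum over $\mY$ and every $a>0$ with $\mu(S_0<a)>0$, the sequence $(\{S_n<a\})$ is large.
\end{itemize}
\end{defn}
\begin{thm}[Recurrence of sums]\label{sums}
If $\Gamma$ has finite rank, then $\mB$ is recurrent in every $\Gamma$-system $(X,\mB,\mu)$.
\end{thm}
Statement (2) of Theorem \ref{main} is the case where $a=1$ and the functions $b_j$ are the indicators of the sets $X\setminus A_j$.

\subsection{Applications}
The first application is a finitary statement.
\begin{cor}[Counting homothetic copies]\label{finitary}
Let $d\geq1$ and $\delta>0$, and let $(\varepsilon_v)_{v\in\Z^d}$ be non-negative and summable. There is $c>0$ with the following property. Let $N\geq1$, and let $A_v\subseteq(\Z/N\Z)^d$ satisfy $|A_v|\geq(1-\varepsilon_v)N^d$ and $|\bigcap_vA_v|\geq\delta N^d$. Then at least $cN^{d+1}$ pairs $(x,n)\in(\Z/N\Z)^d\times\Z/N\Z$ satisfy
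$$x+nv\in A_v\qquad\text{for all }v\in\Z^d.$$
\end{cor}
When $(\varepsilon_v)$ is the indicator of a finite set, this is the multidimensional Szemer\'edi theorem. In general the number of non-trivial conditions may grow with $N$.

The theorem of Furstenberg and Katznelson says that the dilated orbits $(f(T^{nv}x))_{v\in\Z^d}$ approach the constant $f(x)$ in the product topology. Under a moment condition they do so in a weighted supremum norm.
\begin{cor}[Recurrence in a weighted norm]\label{lipschitz}
Let $X$ be a $\Z^d$-system and let $f\in L^d(\mu)$. Then for almost every $x$,
$$\inf_{n\geq1}\ \sup_{v\in\Z^d\setminus\{0\}}\frac{|f(T^{nv}x)-f(x)|}{|v|}=0.$$
The exponent $d$ cannot be lowered.
\end{cor}

\subsection{Discussion of the main steps in the proof of Theorem \ref{sums}}
We follow the scheme of Furstenberg and Katznelson \cite{FK} and of Bergelson and Leibman \cite{BL}. Primitive extensions, the treatment of their weakly mixing part, and the colouring argument for their compact part are all due to these authors. What is new is the inductive hypothesis of Definition \ref{recurrent}, and the way it controls the infinite tail.\\

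\textbf{Step 1:} (Section \ref{sec:factors}) A recurrent factor satisfies any finite number of inequalities between admissible sums and constants simultaneously. Moreover, recurrence passes to inverse limits.\\

\textbf{Step 2:} (Section \ref{sec:compact}) In a compact extension of a recurrent factor, finitely many functions can be made to return approximately on the fibres while such inequalities hold on the base.\\

\textbf{Step 3:} (Section \ref{sec:proof}) Recurrence lifts through primitive extensions. The rank of $\Gamma$ is used only once, to show that primitive extensions exist.\\

The proof gives no effective bounds. We also do not treat actions of finitely generated nilpotent groups, for which the finite theorem is due to Leibman \cite{Lei}.

\subsection{A simple case of Theorem \ref{main}}
Let $T$ be an irrational rotation of the circle, and let $\delta=\mu(\bigcap_jA_j)$. Choose $J$ with $\sum_{j>J}\mu(X\setminus A_j)<\delta/3$. Then choose $n\geq1$ for which the rotations $T^{p_j(n)}$, $j\leq J$, are so small that $\mu(\bigcap_{j\leq J}T^{-p_j(n)}A_j)>2\delta/3$. The union bound finishes the proof.

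This works because $n$ does not depend on $x$, so that each point $T^{p_j(n)}x$ is uniformly distributed. Already for a skew product the return time has to depend on $x$, and the points in the tail might then be forced into the small sets $X\setminus A_j$. In the general proof the return time depends only on the image of $x$ in a factor. The tail then remains uniformly distributed on the fibres, and its conditional expectation is an admissible sum over that factor.

\section{Recurrent factors}\label{sec:factors}
\begin{defn}[Constraints]
A \emph{constraint} over a factor $\mY$ is a sequence of sets
$$D_n=\bigcap_{i=1}^I\{S^i_n<a_i\},\qquad n\geq0,$$
where $S^1,\dots,S^I$ are admissible sums over $\mY$ and $a_1,\dots,a_I>0$.
\end{defn}
The intersection of finitely many constraints is a constraint. If $Y\in\mY$ and $p\in\Poly(\Gamma)$, then $(T^{-p(n)}Y)$ is a constraint, given by the single function $1_{X\setminus Y}$ and the threshold $1$.

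The polynomial $\binom{tn}{i}$ is integer valued in $(t,n)$ and vanishes when $tn=0$. Hence there are integers $c_{iab}$ with
\begin{equation}\label{binomial}
\binom{tn}{i}=\sum_{1\leq a,b\leq i}c_{iab}\binom ta\binom nb .
\end{equation}
In particular $\Poly(\Gamma)$ is closed under $p\mapsto p(t\,\cdot)$. So if $(D_n)$ is a constraint, $w\in\Poly(\Gamma)$ and $t\geq1$, then $(T^{-w(n)}D_{tn})$ is a constraint with the same set at $n=0$.

\begin{lem}[Simultaneous inequalities]\label{several}
Let $\mY$ be recurrent, and let $(D_n)$ be a constraint over $\mY$ with $\mu(D_0)>0$. Then $(D_n)$ is large.
\end{lem}
\begin{proof}
By rescaling we may assume that $a_i=1$ for all $i$. Write $S^i_n=\sum_jT^{p^i_j(n)}b^i_j$. Choose $\theta>0$ and a set $Y\in\mY$ of positive measure on which $S_0^i<1-2\theta$ for all $i$. The tails $\sum_i\sum_{j>J}b^i_j$ tend to zero almost everywhere. After shrinking $Y$, we can therefore fix $J\geq1$ such that this tail is less than $\theta$ on $Y$. After shrinking $Y$ again, we may assume that each $b^i_j$ with $j\leq J$ varies by less than $\theta/J$ on $Y$.

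Consider the admissible sum
$$\widetilde S_n=\sum_i\sum_{j\leq J}T^{p^i_j(n)}1_{X\setminus Y}+\frac1\theta\sum_i\sum_{j>J}T^{p^i_j(n)}b^i_j .$$
We have $\widetilde S_0<1$ on $Y$, so $(\{\widetilde S_n<1\})$ is large. Suppose that $\widetilde S_n(x)<1$. Then $T^{p^i_j(n)}x\in Y$ for all $i$ and all $j\leq J$. Hence the first $J$ terms of $S^i_n(x)$ add up to less than $(1-2\theta)+\theta$, and the remaining terms to less than $\theta$. Thus $x\in D_n$.
\end{proof}

\begin{lem}[Inverse limits]\label{limits}
If $\mY_1\subseteq\mY_2\subseteq\cdots$ are recurrent factors, then $\bigvee_i\mY_i$ is recurrent.
\end{lem}
\begin{proof}
Let $(S_n)$ be an admissible sum over $\bigvee_i\mY_i$. By rescaling we may take $a=1$, so assume that $\mu(S_0<1)>0$. Choose $\theta\in(0,1)$ with $\mu(S_0<1-\theta)>0$. By the martingale convergence theorem there is $i$ such that $E(S_0|\mY_i)<1-\theta$ on a set of positive measure. Since
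$$E(S_n|\mY_i)=\sum_jT^{p_j(n)}E(b_j|\mY_i)$$
is an admissible sum over $\mY_i$, the sets $\{E(S_n|\mY_i)<1-\theta\}$ form a large sequence. On the $n$-th of these sets, the conditional Markov inequality gives $\mu(S_n<1\,|\,\mY_i)\geq\theta$. Hence $(\{S_n<1\})$ is large.
\end{proof}

\section{Returns in compact extensions}\label{sec:compact}
For a factor $\mY$ we write $\|f\|_\mY=E(|f|^2|\mY)^{1/2}$. This is a function on $X$, and $\|T^\gamma f\|_\mY=T^\gamma\|f\|_\mY$. Compact extensions are defined in Appendix \ref{background}.

We need the polynomial van der Waerden theorem in a form which is uniform in a dilation parameter.
\begin{lem}\label{vdw}
Let $G$ be an abelian group, let $P_1,\dots,P_k\in\Poly(G)$ and let $r\geq1$. There are a finite set $W\subseteq\Poly(G)$ and an integer $L\geq 1$ with the following property. For every $n\in\Z$ and every $r$-colouring of $G$, there are $w\in W$ and $1\leq t\leq L$ such that the elements $w(n)+P_i(tn)$, $1\leq i\leq k$, have the same colour.
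\end{lem}
\begin{proof}
By \eqref{binomial}, the map $t\mapsto P_i(t\,\cdot)$ belongs to $\Poly(\mathcal P)$, where $\mathcal P$ is the abelian group $\Poly(G)$. Apply Theorem \ref{PvdW} to these maps, obtaining $W\subseteq\mathcal P$ and $L$. Given $n$ and a colouring of $G$, colour each $u\in\mathcal P$ by the colour of $u(n)$.
\end{proof}

\begin{prop}[Rigid returns]\label{rigid}
Let $\mY\subseteq\mX$ be factors. Suppose that $\mY$ is recurrent and that the extension is compact for a finitely generated subgroup $\Lambda\leq\Gamma$. For $1\leq j\leq k$ let $q_j\in\Poly(\Gamma)$, $s_j\in\Poly(\Lambda)$ and $f_j\in L^2(\mX)$. Let $(D_n)$ be a constraint over $\mY$ with $\mu(D_0)>0$. Then for every $\varepsilon>0$ the sets
$$E_n=D_n\cap\bigcap_{j=1}^k\Big\{\big\|T^{q_j(n)+s_j(n)}f_j-T^{q_j(n)}f_j\big\|_\mY<\varepsilon\Big\}$$
form a large sequence.
\end{prop}
\begin{proof}
We first reduce to almost periodic functions. Choose $\Lambda$-almost periodic $f_j'$ so close to $f_j$ in $L^2$ that
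$$Y=D_0\cap\bigcap_j\{\|f_j-f_j'\|_\mY<\varepsilon/4\}$$
has positive measure. Intersect $D_n$ with the sets $T^{-q_j(n)}Y$ and $T^{-q_j(n)-s_j(n)}Y$ for all $j$. This gives a constraint whose set at $n=0$ is $Y$. On the new sets, replacing $f_j$ by $f_j'$ changes the norm in the definition of $E_n$ by less than $\varepsilon/2$. After halving $\varepsilon$, we may therefore assume that each $f_j$ is almost periodic.

Choose $g_{j,1},\dots,g_{j,r}\in L^2(\mX)$ such that $\min_i\|T^\sigma f_j-g_{j,i}\|_\mY<\varepsilon/2$ almost everywhere, for all $j$ and all $\sigma\in\Lambda$. Since $\Gamma$ is countable, we may discard an invariant null set and assume that these inequalities, and the equivariance of the norms used below, hold everywhere. For $x\in X$, colour $(\gamma,\sigma)\in\Gamma\times\Lambda$ by the tuple $(i_1,\dots,i_k)$, where $i_j$ is the least index with
$$\|T^\sigma f_j-g_{j,i_j}\|_\mY(T^\gamma x)<\varepsilon/2.$$

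Apply Lemma \ref{vdw} to $G=\Gamma\times\Lambda$, to the $2k$ polynomials $(q_j,s_j)$ and $(q_j,0)$, and to $r^k$ colours. The resulting $W$ and $L$ do not depend on $x$ or $n$. For $w=(w',w'')\in W$ put $\overline w=w'+w''\in\Poly(\Gamma)$. For every $x$ and $n$, we obtain $w\in W$ and $1\leq t\leq L$ such that, for all $j$,
$$\big\|T^{w''(n)+s_j(tn)}f_j-T^{w''(n)}f_j\big\|_\mY\big(T^{w'(n)+q_j(tn)}x\big)<\varepsilon .$$
Equivalently,
\begin{equation}\label{shifted}
\big\|T^{q_j(tn)+s_j(tn)}f_j-T^{q_j(tn)}f_j\big\|_\mY\big(T^{\overline w(n)}x\big)<\varepsilon .
\end{equation}

Now let
$$D_n'=\bigcap_{w\in W}\bigcap_{t=1}^LT^{-\overline w(n)}D_{tn}.$$
This is a constraint with $D_0'=D_0$, so it is large by Lemma \ref{several}. If $x\in D_n'$, then by \eqref{shifted} we have $T^{\overline w(n)}x\in E_{tn}$ for some $w$ and $t$. Therefore $\mu(D_n')\leq|W|\sum_{t\leq L}\mu(E_{tn})$, and so
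$$\sum_{1\leq n\leq N/L}\mu(D_n')\leq|W|L\sum_{n=1}^N\mu(E_n).$$
It follows that $(E_n)$ is large.
\end{proof}

\section{Proof of Theorem \ref{sums}}\label{sec:proof}
\begin{defn}[Primitive extensions]
An extension $\mY\subseteq\mX$ of factors is \emph{primitive} if there is a subgroup $\Sigma\leq\Gamma$, with $\Gamma/\Sigma$ torsion-free, such that the extension is compact for every finitely generated subgroup of $\Sigma$ and weakly mixing for every $\gamma\notin\Sigma$.
\end{defn}

\subsection{Lifting recurrence}
The next proposition holds for groups of any rank.
\begin{prop}\label{lift}
A primitive extension $\mX$ of a recurrent factor $\mY$ is recurrent.
\end{prop}
\begin{proof}
Let $S_n=\sum_jT^{p_j(n)}b_j$ be an admissible sum over $\mX$ with $\mu(S_0<1)>0$. We show that $(\{S_n<1\})$ is large.

\smallskip
\textit{Step 1: Separating the head from the tail.} As in the proof of Lemma \ref{several}, choose $\theta>0$, $J\geq1$ and a set $A\in\mX$ of positive measure such that on $A$ we have
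\begin{equation}\label{choiceA}
S_0<1-2\theta,\qquad\sum_{j>J}b_j<\frac\theta4,\qquad\sum_{j>J}E(b_j|\mY)<\frac\theta4,
\end{equation}
and each $b_j$ with $j\leq J$ varies by less than $\theta/J$ on $A$. Put
$$P_n=\prod_{j\leq J}T^{p_j(n)}1_A,\qquad U_n=\sum_{j>J}T^{p_j(n)}b_j.$$
If $P_n(x)=1$ and $U_n(x)<\theta$, then $S_n(x)<1$. Hence
\begin{equation}\label{lower}
1_{\{S_n<1\}}\geq P_n(1-U_n/\theta).
\end{equation}
Let $\alpha=E(1_A|\mY)$, which is positive almost everywhere on $A$. By \eqref{choiceA} there is $\kappa\in(0,1)$ such that
$$Y_1=\Big\{\alpha>\kappa,\ \sum_{j>J}E(b_j|\mY)<\frac\theta4\Big\}$$
has positive measure.

\smallskip
\textit{Step 2: Truncating the tail.} For an integer $K>J$, let $b_j'=\min(b_j,K)$ if $J<j\leq K$, let $b_j'=0$ if $j>K$, and put $r_j=b_j-b_j'$. By dominated convergence, $\sum_{j>J}\int r_j\,d\mu\to0$ as $K\to\infty$. Fix $K$ such that
$$Y_2=Y_1\cap\Big\{\sum_{j>J}E(r_j|\mY)<\frac{\theta\kappa^J}8\Big\}$$
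has positive measure. Put $V_n=\sum_{J<j\leq K}T^{p_j(n)}b_j'$. From \eqref{lower} we get
\begin{equation}\label{lower2}
\mu(S_n<1\,|\,\mY)\geq E\big(P_n(1-V_n/\theta)\,\big|\,\mY\big)-\frac1\theta\sum_{j>J}T^{p_j(n)}E(r_j|\mY).
\end{equation}

\smallskip
\textit{Step 3: The weakly mixing part.} Let $\Gamma_1$ be the subgroup generated by the coefficients of $p_1,\dots,p_K$, and let $\Lambda=\Gamma_1\cap\Sigma$. The quotient $\Gamma_1/\Lambda$ is finitely generated and torsion-free, so $\Gamma_1=\Lambda\oplus\Gamma_w$ for a free abelian group $\Gamma_w$. The extension is compact for $\Lambda$ and weakly mixing for every non-zero element of $\Gamma_w$. For $j\leq K$ write $p_j=q_j+s_j$ with $q_j\in\Poly(\Gamma_w)$ and $s_j\in\Poly(\Lambda)$. Let $Q$ be the set $\{q_1,\dots,q_J\}$, and put
$$P_n'=\prod_{q\in Q}T^{q(n)}1_A=\prod_{j\leq J}T^{q_j(n)}1_A,\qquad V_n'=\sum_{J<j\leq K}T^{q_j(n)}b_j'.$$
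For $J<j\leq K$ define
$$\beta_j=\begin{cases}E(1_Ab_j'|\mY)/\alpha&\text{if }q_j\in Q,\\ E(b_j'|\mY)&\text{if }q_j\notin Q,\end{cases}$$
with the convention $0/0=0$. These functions are bounded by $K$. By the second inequality in \eqref{choiceA}, those of the first kind add up to at most $\theta/4$. Those of the second kind add up to less than $\theta/4$ on $Y_1$. Hence
\begin{equation}\label{beta}
\sum_{J<j\leq K}\beta_j<\frac\theta2\qquad\text{on }Y_1 .
\end{equation}
Let
$$M_n=\Big(\prod_{q\in Q}T^{q(n)}\alpha\Big)\Big(1-\frac1\theta\sum_{J<j\leq K}T^{q_j(n)}\beta_j\Big).$$
Apply Theorem \ref{PET} to $P_n'$ and to each product $P_n'\cdot T^{q_j(n)}b_j'$. When $q_j\in Q$, we first merge the two factors with polynomial $q_j$ into $T^{q_j(n)}(1_Ab_j')$. We obtain
\begin{equation}\label{mixing}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\big\|E\big(P_n'(1-V_n'/\theta)\,\big|\,\mY\big)-M_n\big\|_{L^2(\mu)}=0.
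\end{equation}

\smallskip
\textit{Step 4: The compact part.} Let $D_n$ be the intersection of the sets $T^{-q(n)}Y_2$, $q\in Q$, with the two sets
$$\Big\{\sum_{J<j\leq K}T^{q_j(n)}\beta_j<\frac\theta2\Big\},\qquad\Big\{\sum_{j>J}T^{p_j(n)}E(r_j|\mY)<\frac{\theta\kappa^J}8\Big\}.$$
This is a constraint over $\mY$, and $D_0=Y_2$ by \eqref{beta}. Since $|Q|\leq J$, we have $M_n\geq\kappa^J/2$ on $D_n$.

Let $C=J(1+K^2/\theta)+K/\theta$, and choose $\varepsilon>0$ with $(C+1)\varepsilon\leq\kappa^J/8$. Apply Proposition \ref{rigid} with $f_j=1_A$ for $j\leq J$ and $f_j=b_j'$ for $J<j\leq K$. We get a large sequence of $\mY$-measurable sets $E_n\subseteq D_n$ on which
$$E\big(|P_n-P_n'|\,\big|\,\mY\big)\leq J\varepsilon,\qquad E\big(|V_n-V_n'|\,\big|\,\mY\big)\leq K\varepsilon .$$
As $0\leq V_n\leq K^2$ and $0\leq P_n'\leq1$, it follows that on $E_n$
\begin{equation}\label{compare}
\big|E\big(P_n(1-V_n/\theta)-P_n'(1-V_n'/\theta)\,\big|\,\mY\big)\big|\leq C\varepsilon .
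\end{equation}

Let $O_n$ be the set on which the function inside the norm in \eqref{mixing} exceeds $\varepsilon$ in absolute value. Then $\frac1N\sum_{n\leq N}\mu(O_n)\to0$, so $(E_n\setminus O_n)$ is large. On $E_n\setminus O_n$, the inequalities \eqref{lower2} and \eqref{compare} give
$$\mu(S_n<1\,|\,\mY)\geq\frac{\kappa^J}2-(C+1)\varepsilon-\frac{\kappa^J}8\geq\frac{\kappa^J}4.$$
Therefore $(\{S_n<1\})$ is large.
\end{proof}

\subsection{Existence of primitive extensions}
For $\Gamma=\Z^d$ the next lemma is due to Furstenberg and Katznelson \cite{FK}. Their argument extends to finite rank, and we include it.
\begin{lem}\label{exists}
Let $\Gamma$ have finite rank and let $\mY\neq\mB$ be a factor. Then $\mY$ has a primitive extension $\mX\neq\mY$.
\end{lem}
\begin{proof}
Consider pairs $(\mX,\Lambda)$, where $\mX\supsetneq\mY$ is a factor and $\Lambda\leq\Gamma$ is a finitely generated subgroup for which the extension is compact. The pair $(\mB,\{0\})$ is an example. Choose a pair with $\Lambda$ of maximal rank, and let
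$$\Sigma=\{\gamma\in\Gamma:m\gamma\in\Lambda\text{ for some }m\geq1\}.$$
Then $\Gamma/\Sigma$ is torsion-free.

Every finitely generated subgroup $\Lambda'\leq\Sigma$ is contained in finitely many cosets $\tau+\Lambda$. If the functions $g_i$ witness that $f$ is $\Lambda$-almost periodic, then the functions $T^\tau g_i$ witness that it is $\Lambda'$-almost periodic. So the extension is compact for $\Lambda'$.

Suppose that it is not weakly mixing for some $\gamma\notin\Sigma$. By Theorem \ref{structure}(1) there is a factor $\mK$, with $\mY\subsetneq\mK\subseteq\mX$, which is compact over $\mY$ for $\langle\gamma\rangle$. The operator $E(\cdot|\mK)$ commutes with the action and does not increase $\|\cdot\|_\mY$. It therefore preserves $\Lambda$-almost periodicity, and $\mK$ is also compact for $\Lambda$. By Theorem \ref{structure}(2), $\mK$ is compact for $\Lambda+\langle\gamma\rangle$. This group has larger rank than $\Lambda$, a contradiction.
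\end{proof}

\subsection{Concluding the proof}
\begin{proof}[Proof of Theorem \ref{sums}]
The trivial factor is recurrent, because an admissible sum over it does not depend on $n$. Since $L^2(\mu)$ is separable, the join of a chain of factors is the join of an increasing sequence of its members. By Lemma \ref{limits} and Zorn's lemma, there is a maximal recurrent factor. By Lemma \ref{exists} and Proposition \ref{lift}, it equals $\mB$.
\end{proof}

\section{Groups of infinite rank}
\subsection{Proof of Theorem \ref{counter}}
The system is a Poisson suspension in which every particle carries a label in $[0,1)$, and the label determines how the group moves the particle. We use the familiar device of separating two labels by the first binary digit at which they differ.

Let $\mathcal D$ be the set of half-open dyadic subintervals of $[0,1)$, including $[0,1)$ itself. Choose elements $\gamma_I\in\Gamma$, $I\in\mathcal D$, whose images in $\Gamma\otimes\Q$ are linearly independent. Extend these images to a basis, and let $c_I:\Gamma\to\Q$ be the corresponding coordinate homomorphisms. For each $\gamma$ only finitely many $c_I(\gamma)$ are non-zero. Define
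$$\varphi(\gamma,\ell)=\sum_{I\in\mathcal D}c_I(\gamma)1_I(\ell),\qquad\ell\in[0,1).$$
This is additive in $\gamma$, and $\varphi(\gamma_I,\ell)=1_I(\ell)$.

Fix $\lambda>0$. Let $(X,\mu)$ be the Poisson process on $[0,1)\times\Q$ whose intensity is $\lambda$ times the product of Lebesgue measure and counting measure. A point of $X$ is a family $\xi=(\xi_t)_{t\in\Q}$ of finite subsets of $[0,1)$, and the $\xi_t$ are independent Poisson processes of intensity $\lambda$. The maps $(\ell,t)\mapsto(\ell,t-\varphi(\gamma,\ell))$ preserve the intensity, so they induce a measure preserving action of $\Gamma$ on $X$. By construction,
\begin{equation}\label{slice}
(T^{n\gamma_I}\xi)_0=(\xi_n\cap I)\cup(\xi_0\setminus I).
\end{equation}

Let $A_0=\{\xi:|\xi_0|=1\}$, which has measure $\lambda e^{-\lambda}>0$. Let $B_{[0,1)}=\{\xi:\xi_0=\emptyset\}$. For a proper dyadic interval $I$, let $I'$ be the other half of its parent, and let
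$$B_I=\{\xi:\ |\xi_0\cap I|\geq1,\ |\xi_0\cap I'|=1,\ \xi_0\subseteq I\cup I'\}.$$
All the sets $B_I$ are disjoint from $A_0$. If $I$ has length $2^{-k}$ with $k\geq1$, then
$$\mu(B_I)=\lambda2^{-k}e^{-\lambda}\big(e^{\lambda2^{-k}}-1\big).$$
There are $2^k$ such intervals, and $e^{\lambda2^{-k}}-1\leq2^{1-k}e^{\lambda/2}$ by convexity. Hence
$$\sum_{I\in\mathcal D}\mu(B_I)\leq e^{-\lambda}+2\lambda e^{-\lambda/2},$$
which is less than $\varepsilon$ when $\lambda$ is large.

Let $n\geq1$ and $\xi\in A_0$, say $\xi_0=\{\ell\}$. Almost surely $\ell\notin\xi_n$. If $\xi_n$ is empty, then $T^{n\gamma_{[0,1)}}\xi\in B_{[0,1)}$ by \eqref{slice}. Otherwise choose $\ell'\in\xi_n$, and let $I$ be the largest dyadic interval which contains $\ell'$ but not $\ell$. Then $\ell\in I'$. By \eqref{slice} we have $(T^{n\gamma_I}\xi)_0=(\xi_n\cap I)\cup\{\ell\}$, so $T^{n\gamma_I}\xi\in B_I$.

Thus $A_0\cap\bigcap_IT^{-n\gamma_I}(X\setminus B_I)$ is null. Enumerating $\mathcal D$ gives Theorem \ref{counter}, and this completes the proof of Theorem \ref{main}.\qed

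\subsection{Proof of Theorem \ref{ergodic}}
Replacing $T_j$ by $T_jT_0^{-1}$, we may assume that $T_0$ is the identity. Let $\Gamma$ be the group generated by the $T_j$. By Theorem \ref{HKFK}, the Host--Kra factors $\mZ_s$ are the same for all $T_j$ with $j\geq1$. In particular they are $\Gamma$-invariant.

For each $j\geq1$, the extension $\mZ_s\subseteq\mZ_{s+1}$ is an extension by a compact abelian group. It is therefore compact for $\langle T_j\rangle$, since a character of the fibre times a bounded function on the base is almost periodic. By Theorem \ref{structure}(2), the extension is primitive with $\Sigma=\Gamma$. Proposition \ref{lift} and Lemma \ref{limits} now show that $\mZ=\bigvee_s\mZ_s$ is recurrent.

Let $f_j=E(1_{A_j}|\mZ)$. Almost everywhere on $\bigcap_jA_j$, all the $f_j$ are positive and $\sum_j(1-f_j)$ is finite. Hence there are $k$ and $\kappa>0$ such that the constraint
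$$D_n=\bigcap_{j\leq k}\{T_j^nf_j>\kappa\}\cap\Big\{\sum_{j>k}T_j^n(1-f_j)<\frac12\Big\}$$
satisfies $\mu(D_0)>0$. It is large by Lemma \ref{several}. On $D_n$ we have $\prod_{j\leq J}T_j^nf_j\geq\kappa^{k+1}/2$ for every $J\geq k$. By Theorem \ref{HKFK}(2) there is therefore $c>0$, independent of $J$, such that
$$\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\mu\Big(\bigcap_{j\leq J}T_j^{-n}A_j\Big)=\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\int\prod_{j\leq J}T_j^nf_j\,d\mu\geq c.$$
Choose $J\geq k$ with $\sum_{j>J}\mu(X\setminus A_j)<c/2$ and apply the union bound.\qed

\section{Uniformity and the applications}
The compactness argument in the next proof is standard for finite configurations; see Bergelson, Host, McCutcheon and Parreau \cite{BHMP}.
\begin{prop}[Uniform version]\label{uniform}
Let $\Gamma$ have finite rank, let $p_0,p_1,\dots\in\Poly(\Gamma)$, let $\delta>0$, and let $(\varepsilon_j)$ be non-negative and summable. There are $L\geq1$ and $c_0>0$ with the following property. In every $\Gamma$-system, if $\mu(\bigcap_jA_j)\geq\delta$ and $\mu(X\setminus A_j)\leq\varepsilon_j$ for all $j$, then $\mu\big(\bigcap_jT^{-p_j(n)}A_j\big)\geq c_0$ for some $1\leq n\leq L$.
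\end{prop}
\begin{proof}
Suppose not, and for each $i\geq1$ take a counterexample with $L=i$ and $c_0=1/i$. Put $A_*=\bigcap_jA_j$ and $\mathcal J=\{*,0,1,\dots\}$. The map $x\mapsto(1_{A_j}(T^\gamma x))_{j,\gamma}$ transfers the $i$-th counterexample to a shift-invariant measure $\mu_i$ on $\Omega=\{0,1\}^{\mathcal J\times\Gamma}$. The set $A_j$ corresponds to the cylinder $C_j=\{\omega:\omega(j,0)=1\}$.

Pass to a subsequence along which $\mu_i$ converges weakly to a measure $\nu$. Cylinders are clopen, so $\nu(C_*)\geq\delta$, $\nu(C_*\setminus C_j)=0$ and $\nu(\Omega\setminus C_j)\leq\varepsilon_j$. By Theorem \ref{main} there is $n\geq1$ such that $c=\nu\big(\bigcap_{j\geq0}T^{-p_j(n)}C_j\big)$ is positive.

Choose $J$ with $\sum_{j>J}\varepsilon_j<c/4$. For all large $i$ in the subsequence, the intersection over $0\leq j\leq J$ has $\mu_i$-measure greater than $c/2$. The full intersection then has $\mu_i$-measure greater than $c/4$. This is a contradiction once $i>\max(n,4/c)$.
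\end{proof}

\begin{proof}[Proof of Corollary \ref{finitary}]
Let $L$ and $c_0$ be given by Proposition \ref{uniform} for $\Gamma=\Z^d$ and the polynomials $n\mapsto nv$, $v\in\Z^d$. For $s\in\Z/N\Z$, let $\psi(s)$ be the proportion of points $x$ with $x+sv\in A_v$ for all $v$. For each $t\in\Z/N\Z$, apply the proposition to the action $T^vx=x+tv$. This gives $\sum_{n=1}^L\psi(tn)\geq c_0$. Now sum over $t$. The map $t\mapsto tn$ is at most $n$-to-one, so $L^2\sum_s\psi(s)\geq c_0N$. We may take $c=c_0/L^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lipschitz}]
Suppose that the infimum exceeds some $\varepsilon>0$ on a set of positive measure. Choose a subset $A_0$ of positive measure and a constant $z$ with $|f-z|\leq\varepsilon/2$ on $A_0$. For $v\neq0$ let $A_v=\{|f-z|\leq\varepsilon|v|/2\}$, which contains $A_0$. Counting lattice points in a ball gives
$$\sum_{v\neq0}\mu(X\setminus A_v)\leq C_d\,\varepsilon^{-d}\int|f-z|^d\,d\mu<\infty .$$
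By Theorem \ref{main} there are $n\geq1$ and $x\in A_0$ with $T^{nv}x\in A_v$ for all $v$. Then $|f(T^{nv}x)-f(x)|\leq\varepsilon|v|$ for all $v\neq0$, a contradiction.

For the last assertion, let the variables $T^vf$, $v\in\Z^d$, be independent, with $f\notin L^d$. Then $\sum_v\mu(|f|>K|v|)=\infty$ for every $K$. By the Borel--Cantelli lemma, the supremum in the statement is almost surely infinite for every $n$.
\end{proof}

\appendix
\section{Survey of some notations and previous results}\label{background}
\subsection{Compact and weakly mixing extensions}
The notions and results in this subsection are due to Furstenberg and Katznelson \cite[Section 2]{FK}; see also \cite[Chapter 6]{F81}.
\begin{defn}
Let $\mY\subseteq\mX$ be factors of a $\Gamma$-system, and let $\Lambda\leq\Gamma$.
\begin{itemize}
\item A function $f\in L^2(\mX)$ is \emph{$\Lambda$-almost periodic} over $\mY$ if for every $\varepsilon>0$ there are $g_1,\dots,g_r\in L^2(\mX)$ such that, for every $\sigma\in\Lambda$, we have $\min_i\|T^\sigma f-g_i\|_\mY<\varepsilon$ almost everywhere.
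\item The extension is \emph{compact for $\Lambda$} if these functions are dense in $L^2(\mX)$.
\item The extension is \emph{weakly mixing for $\gamma\in\Gamma$} if every $T^\gamma\times T^\gamma$-invariant function on the relatively independent square of $\mX$ over $\mY$ is $\mY$-measurable.
\end{itemize}
\end{defn}
\begin{thm}\label{structure}
Let $\mY\subseteq\mX$ be factors.
\begin{enumerate}
\item If the extension is not weakly mixing for $\gamma$, then there is a factor $\mK$, with $\mY\subsetneq\mK\subseteq\mX$, which is compact over $\mY$ for $\langle\gamma\rangle$.
\item If the extension is compact for two finitely generated subgroups $\Lambda_1$ and $\Lambda_2$, then it is compact for $\Lambda_1+\Lambda_2$.
\end{enumerate}
\end{thm}
The $\sigma$-algebra $\mK$ in (1) is generated by the functions $\int H(x,x')f(x')\,d\mu_y(x')$. Here $\mu_y$ is the conditional measure on the fibre through $x$, the function $f$ is bounded and $\mX$-measurable, and $H$ is a bounded $T^\gamma\times T^\gamma$-invariant function on the relative square. This family is invariant under all of $\Gamma$, whether or not $\Gamma$ is finitely generated.

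\subsection{Polynomial theorems}
The next two results are due to Bergelson and Leibman \cite[Sections 1 and 2]{BL}.
\begin{thm}[Polynomial van der Waerden theorem]\label{PvdW}
Let $G$ be an abelian group, let $P_1,\dots,P_k\in\Poly(G)$ and let $r\geq1$. There are a finite set $W\subseteq G$ and $L\geq1$ such that, for every $r$-colouring of $G$, there are $w\in W$ and $1\leq t\leq L$ for which $w+P_1(t),\dots,w+P_k(t)$ have the same colour.
\end{thm}
This is proved in \cite{BL} for $G=\Z^D$, and the finite form follows by compactness. The general case follows by mapping $\Z^D$ onto the subgroup generated by the coefficients of the $P_i$.
\begin{thm}[Polynomial weak mixing]\label{PET}
Let $\Gamma_w\leq\Gamma$ be a finitely generated free abelian group. Suppose that the extension $\mY\subseteq\mX$ is weakly mixing for every non-zero element of $\Gamma_w$. Then for distinct $q_1,\dots,q_k\in\Poly(\Gamma_w)$ and $f_1,\dots,f_k\in L^\infty(\mX)$,
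$$\lim_{N\to\infty}\frac1N\sum_{n=1}^N\Big\|E\Big(\prod_{i=1}^kT^{q_i(n)}f_i\,\Big|\,\mY\Big)-\prod_{i=1}^kT^{q_i(n)}E(f_i|\mY)\Big\|_{L^2(\mu)}=0 .$$
\end{thm}
One of the $q_i$ may be zero, since adding the same polynomial to all of them does not change the norms.

\subsection{Host--Kra factors}
For an ergodic transformation $T$, let $\mZ_0(T)\subseteq\mZ_1(T)\subseteq\cdots$ be the factors constructed by Host and Kra \cite{HK}. They proved that $\mZ_0(T)$ is trivial, and that $\mZ_{s+1}(T)$ is an extension of $\mZ_s(T)$ by a compact abelian group. The following is due to Frantzikinakis and Kra \cite{FrKr}.
\begin{thm}\label{HKFK}
Let $T_1,\dots,T_k$ be commuting ergodic transformations such that $T_iT_j^{-1}$ is ergodic for $i\neq j$.
\begin{enumerate}
\item The factor $\mZ_s=\mZ_s(T_i)$ does not depend on $i$.
\item If $f_1,\dots,f_k\in L^\infty(\mu)$ and $E(f_i|\mZ_k)=0$ for some $i$, then $\frac1N\sum_{n=1}^N\prod_iT_i^nf_i$ tends to zero in $L^2(\mu)$.
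\end{enumerate}
\end{thm}

\end{document}
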